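# A short proof of the convergence rate of sieve estimators for precision matrices of non-stationary time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the operator-norm convergence rate of the Cholesky sieve estimator of Ding and Zhou for the precision matrix of a locally stationary time series. The only concentration tool is the scalar Bernstein inequality, and one deterministic stability lemma treats all the coefficient and variance regressions. The argument covers trigonometric, spline, wavelet and polynomial sieves. The rate as originally stated needs two corrections, one for heavy tails and one for polynomial sieves. We prove the corrected rate and show by counterexamples that neither correction can be omitted.

**Keywords.** Locally stationary time series, precision matrices, Cholesky decomposition, sieve estimation, discrepancy.

## 1. Introduction

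Let $x_1,\dots,x_n$ be a single stretch of a centered non-stationary time series, with covariance matrix $\Gamma$ and precision matrix $\Omega=\Gamma^{-1}$. Linear prediction, generalized least squares and the Gaussian likelihood all depend on $\Omega$. Regressing each observation on its predecessors factors $\Omega$ in terms of autoregressive coefficients and prediction variances.

Ding and Zhou [9] turn this factorization into an estimator $\widehat\Omega$. They keep $b\asymp n^{2/\tau}$ lags and fit the coefficients and variances, as functions of time, in a sieve of dimension $c$. Their main estimation result (Theorem 3.14; we refer throughout to the arXiv version) states that
$$
\|\widehat\Omega-\Omega\|=O_{\mathbb P}(r_n^\circ),\qquad r_n^\circ=n^{4/\tau}\Big(c^{-d}+\zeta\sqrt{\tfrac{\log n}{n}}\Big).\tag{1.1}
$$
Here $\tau$ is the decay exponent of the dependence and $d$ is the smoothness of the autocovariances. The factor $\zeta$ is of order $\sqrt c$ for trigonometric, spline and wavelet sieves, and of order $c$ for algebraic polynomials. The series has $q>4$ moments.

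We prove, for the same estimator and whenever the bound tends to zero, that
$$
\|\widehat\Omega-\Omega\|=O_{\mathbb P}(r_n),\qquad r_n=n^{4/\tau}\Big(\zeta c^{-d-1/2}+\zeta\sqrt{\tfrac{\log n}{n}}+\zeta^2n^{2/q-1}\Big).\tag{1.2}
$$
For trigonometric, spline and wavelet sieves this is (1.1) as soon as $c\le n^{1-4/q}$. For $q\ge\tau/2$ no such restriction is needed. The two differences from (1.1) are the last term and, for algebraic polynomials, a factor $\sqrt c$ in the bias. Neither can be omitted: Proposition 3.9 shows that (1.1) is false in each case, even for independent observations.

The proof in [9] first controls the exact Cholesky factor of $\Omega$ through the decay of inverses of band matrices [6]. It then derives four uniform regression bounds from a matrix Bernstein inequality, a covering argument and the truncation scheme of Chen and Christensen [3]. Our proof has three steps.

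1. The autoregressive filter computed with time frozen nearly whitens the series. This approximates $\Omega$ directly, so the exact Cholesky factor never appears.
2. On every short time interval, the sum of the lagged products is close to the integral of the local autocovariance. This is the only probabilistic step.
3. On that event, a deterministic lemma inverts the normal equations in a weighted maximum norm. It applies to the coefficients, the variances and the first $b$ rows alike.

Ding and Zhou [10] and Krampe and Subba Rao [13] later sharpened the autoregressive approximation, again starting from [6]. Ding, Qian and Wang [8] treat multivariate series with geometric dependence; their uniform coefficient bound has $\zeta^2$ in place of $\zeta$. Uniform rates for series regression with local bases are developed in [1, 3, 11, 16]. Our moment restriction corresponds, up to a logarithm, to condition (i) of [3, Lemma 2.3] for errors with $q/2$ moments. The possible loss of $\sqrt c$ in Legendre projections is classical; see [18].

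Several devices are borrowed. We conjugate by weights as in Combes and Thomas [5], colour a dependency graph as in Janson [12], and sum by parts as in Koksma's inequality [14]. Freezing a coefficient is standard in elliptic theory, and $m$-dependent approximation is already used in [9]. We do not address the tests of [9] or its entrywise coefficient rates.

Section 2 describes the model and carries out the first step. Section 3 treats estimation and states the main theorem. Appendix A contains its proof. Appendix B checks the four sieves and proves the counterexamples, and Appendix C lists the classical results used.

## 2. Locally stationary time series

We write $t_i=i/n$ and $L=\log n$, and take $n$ large. The symbol $*$ denotes transposition, $|\cdot|$ the Euclidean norm and $\|\cdot\|$ the operator norm. For functions, $\|F\|_\infty=\sup_t|F(t)|$ and $\|F\|_{C^d}=\max_{l\le d}\|F^{(l)}\|_\infty$. Constants $C$ do not depend on $n$ or on any running index.

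Following [19, 20], let
$$
x_i=G(t_i,\mathcal F_i),\qquad \mathcal F_i=(\dots,\eta_{i-1},\eta_i),\tag{2.1}
$$
where the $\eta_i$ are i.i.d. and $\mathbb EG(t,\mathcal F_0)=0$. Let $\delta(j)$ be the supremum over $t$ of the $\mathcal L^q$ norm of the change in $G(t,\mathcal F_0)$ when $\eta_{-j}$ is replaced by an independent copy. Put
$$
\gamma(t,j)=\mathbb E\,G(t,\mathcal F_0)G(t,\mathcal F_j),\qquad \Sigma_k(t)=\big(\gamma(t,j-l)\big)_{0\le j,l\le k}.
$$

**Assumption 2.1.** For some $q>4$ and $\tau>10$, and all $s,t\in[0,1]$ and $j\ge1$,
$$
\|G(t,\mathcal F_0)\|_q\le C,\qquad \delta(j)\le Cj^{-\tau},\qquad \|G(t,\mathcal F_0)-G(s,\mathcal F_0)\|_q\le C|t-s|.
$$

**Assumption 2.2.** For some integer $d\ge1$, $\sup_j\|\gamma(\cdot,j)\|_{C^d}<\infty$.

**Assumption 2.3.** For some $\kappa>0$, $\Sigma_k(t)\ge\kappa I$ for all $k$ and $t$.

The first two are Assumptions 2.2 and 2.3 of [9]. Uniformity in $j$ is implicit there, since the sieve error $O(c^{-d})$ is used for a growing number of functions at once.

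The third follows from Assumption 3.3 of [9]. For fixed $k$ and large $n$, that assumption gives $\int v^*\Sigma_kv\,f^2\ge\kappa|v|^2\int f^2$ for every vector $v$ and every $f$ in the sieve. As $c\to\infty$, this extends to all smooth $f$ supported in $(0,1)$. Continuity of $\Sigma_k$ then gives the pointwise bound.

### 2.1. Theoretical properties

Fix $b\asymp n^{2/\tau}$. Lemma C.2 and the Lipschitz condition give, respectively,
$$
|\operatorname{Cov}(G(s,\mathcal F_i),G(t,\mathcal F_{i+l}))|\le\sum_{j\ge0}\delta(j)\delta(j+l)\le C(1+l)^{-\tau}\qquad(l\ge0),\tag{2.2}
$$
$$
|\mathbb Ex_{i-j}x_{i-l}-\gamma(t_i,j-l)|\le Cb/n\qquad(0\le j,l\le\min\{b,i-1\}).\tag{2.3}
$$

Let $e_0=(1,0,\dots,0)^*$. The frozen filter $a_k=(a_{k,0},\dots,a_{k,k})^*$ and its prediction variance $g_k$ are defined by the Yule–Walker equations
$$
\Sigma_k(t)a_k(t)=g_k(t)e_0,\qquad a_{k,0}=1.\tag{2.4}
$$

**Lemma 2.4.** *Let $\rho=\tau/2+1$. Uniformly in $k\le b$:*

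1. *$\|\Sigma_k(t)\|\le C$, $\|\Sigma_k'(t)\|\le Cb$ and $\|\Sigma_k(t)-\Sigma_k(s)\|\le C|t-s|^{3/4}$;*
2. *$\kappa\le g_k\le C$ and $|a_{k,j}|\le C(1+j)^{-\rho}$;*
3. *$\|a_k\|_{C^d}+\|g_k\|_{C^d}\le Cb$.*

Put $k_i=\min\{i-1,b\}$. Define a lower triangular matrix $A$ and a diagonal matrix $D$, both $n\times n$, by
$$
A_{i,i-j}=a_{k_i,j}(t_i)\quad(0\le j\le k_i),\qquad D_{ii}=g_{k_i}(t_i),\tag{2.5}
$$
all other entries being zero.

**Proposition 2.5.** *We have $\|A\|\le C$. The matrix $\Gamma$ is invertible, and $\|\Omega-A^*D^{-1}A\|\le Cb^2/n$.*

## 3. Estimation of precision matrices

### 3.1. Sieves and the estimator

Let $V$ be a $c$-dimensional space of Lipschitz functions on $[0,1]$ containing the constants.

**Assumption 3.1.** The interval $[0,1]$ is partitioned into consecutive intervals $I_1,\dots,I_c$, called cells, of lengths $h_\nu\le C/c$. With $[F]_\nu=\sup_{I_\nu}|F|+\int_{I_\nu}|F'|$, the following hold.

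- **(a)** $V$ has an orthonormal basis $\psi_1,\dots,\psi_c$ with $[\psi_\mu]_\nu\le Ch_\nu^{-1/2}/(1+|\mu-\nu|)$.
- **(b)** Every $f\in V$ satisfies $|f'|\le Ch_\nu^{-1}\|f\|_\infty$ almost everywhere on $I_\nu$.
- **(c)** A linear map $Q:C^d\to V$ satisfies $\|f-Qf\|_\infty\le Cc^{-d}\|f\|_{C^d}$.

Applying (b) and (c) to $u^*F$ for unit vectors $u$ shows that they hold for vector-valued $F$ with the same constants. Set $\zeta=\max_\nu h_\nu^{-1/2}$, so that $\zeta\ge\sqrt c$.

A periodic sieve can only approximate periodic functions. For such a sieve, $C^d$ in Assumptions 2.2 and 3.1 refers to the circle, and $|t-s|$ and $|\mu-\nu|$ are cyclic distances.

The next lemma covers the four families listed in [9, Lemma 3.2].

**Lemma 3.2.** *Assumption 3.1 holds with $\zeta\asymp\sqrt c$ for:*

- *trigonometric polynomials of degree at most $(c-1)/2$, with $c$ odd;*
- *splines of order at least $d+1$ with bounded mesh ratio;*
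- *$C^1$ Daubechies wavelets on $[0,1]$ with at least $d$ vanishing moments, up to a given resolution level.*

*It holds with $\zeta\asymp c$ for algebraic polynomials of degree less than $c$.*

The estimator of [9] depends only on $V$, not on the basis used to compute it. For $0\le k\le b$, write $Z_i=(x_i,\dots,x_{i-k})^*$ and proceed as follows.

- Let $\widehat a_k$ minimize $\sum_{i>k}(f(t_i)^*Z_i)^2$ over $f\in V^{k+1}$ with zeroth entry $1$.
- Let $\widehat g_k\in V$ be the least squares fit to the squared residuals $(\widehat a_k(t_i)^*Z_i)^2$, $i>k$.
- Form $\widehat A$ and $\widehat D$ as in (2.5), replacing nonpositive diagonal entries of $\widehat D$ by $1/n$.

Then $\widehat\Omega=\widehat A^*\widehat D^{-1}\widehat A$.

### 3.2. Estimating the coefficients and noise variances

In this subsection Assumptions 2.1–2.3 and 3.1 hold and $r_n\to0$. In particular $c\le\zeta^2\le n$. Put
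$$
m=\lceil n^{2/(2\tau+1)}\rceil,\qquad \omega=b\Big(\sqrt{mL/n}+\zeta mL^2n^{2/q-1}\Big),\qquad \varepsilon=L^2\big(\omega+bc^{-d-1/2}\big).
$$
Since $2/(2\tau+1)<1/\tau$,
$$
\sqrt b\,\zeta\varepsilon\le CmL^4b^{-1/2}r_n=o(r_n).\tag{3.1}
$$
Hence $L^2\zeta\varepsilon$, $L^2\zeta\omega$ and $bc^{-d}$ all tend to zero.

The regressions of order $k$ involve only the two measures
$$
N_k=\frac1n\sum_{i>k}Z_iZ_i^*\,\delta_{t_i},\qquad \lambda_k=\frac1n\sum_{i>k}\delta_{t_i},
$$
where $\delta_t$ is the point mass at $t$. Call a matrix-valued measure $\Delta$ *small* if
$$
\|\Delta(J)\|\le C\omega\sqrt{h_\nu}\qquad\text{for every }\nu\text{ and every interval }J\subset I_\nu .
$$
The measure $\lambda_k-dt$ is small, because $|\lambda_k(J)-|J||\le(b+2)/n$ and $\zeta\sqrt{h_\nu}\ge1$.

**Lemma 3.3.** *With probability tending to one, all the measures $\Delta_k=N_k-\Sigma_k(t)\,dt$, $0\le k\le b$, are small.*

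The rest of the argument is deterministic. It uses the norm
$$
\|F\|_h=\max_\nu\sqrt{h_\nu}\,\sup_{I_\nu}|F|,\qquad\text{for which}\quad \zeta^{-1}\|F\|_\infty\le\|F\|_h\le Cc^{-1/2}\|F\|_\infty .\tag{3.2}
$$
Assumption 3.1(a) and $\sum_\nu(1+|\mu-\nu|)^{-1}\le CL$ give
$$
\Big|\int\psi_\mu F\,dt\Big|\le CL\|F\|_h,\qquad \Big\|\sum_\mu f_\mu\psi_\mu\Big\|_h\le CL\max_\mu|f_\mu|.\tag{3.3}
$$

**Lemma 3.4.** *If $\Delta$ is small and the vectors $U,F$ have entries in $V$, then*
$$
\Big|\int\psi_\mu U^*\,d\Delta\,F\Big|\le CL\omega\|U\|_\infty\|F\|_\infty .
$$
*In particular, taking $U$ constant, $|\int\psi_\mu\,d\Delta\,F|\le CL\omega\|F\|_\infty$.*

**Lemma 3.5 (stability).** *Let $S(t)$ be symmetric $p\times p$ matrices with $C^{-1}I\le S\le CI$ and $\|S(t)-S(s)\|\le C|t-s|^{3/4}$. If $M-S(t)\,dt$ is small, then, with a constant independent of $p$,*
$$
\|f\|_h\le CL\max_\mu\Big|\int\psi_\mu\,dM\,f\Big|\qquad\text{for all }f\in V^p .
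$$

**Proposition 3.6.** *On the event of Lemma 3.3, all the least squares fits are unique and*
$$
\max_{k\le b}\big(\|\widehat a_k-a_k\|_h+\|\widehat g_k-g_k\|_h\big)\le C\varepsilon .
$$

### 3.3. Precision matrix estimation

**Theorem 3.7.** *Suppose that Assumptions 2.1–2.3 and 3.1 hold, $b\asymp n^{2/\tau}$ and $r_n\to0$. Then $\|\widehat\Omega-\Omega\|=O_{\mathbb P}(r_n)$, and in fact $\|\widehat\Omega-\Omega\|=o_{\mathbb P}(r_n)$.*

**Corollary 3.8.** *Suppose that Assumptions 2.1–2.3 hold and $r_n^\circ\to0$. Then (1.1) holds for trigonometric, spline and wavelet sieves provided that*
$$
\zeta\le Cn^{1/2-2/q}\sqrt{\log n}.\tag{3.4}
$$
*It holds for algebraic polynomials if, in addition, $c\ge C^{-1}(n/\log n)^{1/(2d+1)}$.*

Indeed, these conditions give $r_n\le Cr_n^\circ$ term by term. Condition (3.4) follows from $r_n^\circ\to0$ when $q\ge\tau/2$. For the first three sieves it also holds at the rate-optimal dimension $c\asymp(n/\log n)^{1/(2d+1)}$ whenever $q\ge4+2/d$.

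Neither side condition of the corollary can be dropped.

**Proposition 3.9.** *Let $d=1$ and $\tau=100$. In each of the following cases there is an independent sequence satisfying all the assumptions of [9, Theorem 3.14], with $r_n^\circ\to0$, for which (1.1) fails:*

1. *trigonometric polynomials, $c\asymp n^{1/3}$ and $q=4.9$;*
2. *algebraic polynomials, $c=\lfloor n^{1/4}\rfloor$ and Gaussian observations.*

We do not determine the exact boundary between the parameters for which (1.1) holds and those for which it fails.

## Appendix A. Proofs

We drop the index $k$ when it is fixed.

**Proof of Lemma 2.4.** (1) The bound on $\Sigma$ follows from (2.2) and the Schur test. By Assumption 2.2, $\|\Sigma^{(l)}\|\le Cb$ for $l\le d$. Moreover,
$$
|\gamma(t,j)-\gamma(s,j)|\le C\min\{|t-s|,(1+|j|)^{-\tau}\}\le C|t-s|^{3/4}(1+|j|)^{-\tau/4}.
$$
This is summable in $j$, so the Schur test gives the Hölder bound.

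(2) Since $g=1/(\Sigma^{-1})_{00}$, we have $\kappa\le g\le C$. Let $W=\operatorname{diag}((1+\theta j)^\rho)_{0\le j\le k}$ with $0<\theta\le1$. Then $|W_{jj}/W_{ll}-1|\le(1+\theta|j-l|)^\rho-1$, so
$$
\|W\Sigma W^{-1}-\Sigma\|\le C\sum_{j\ge1}j^{-\tau}\big((1+\theta j)^\rho-1\big).
$$
As $\rho<\tau-1$, dominated convergence lets us fix $\theta$, independently of $k$ and $t$, so that the right side is at most $\kappa/2$. By (2.4), $(W\Sigma W^{-1})Wa=ge_0$. Hence $|Wa|\le2g/\kappa$, which gives the decay.

(3) Lemma C.4, applied to $u^*\Sigma v$ for unit vectors $u,v$, gives $\|\Sigma^{(l)}\|\le Cb^{l/d}$ for $l\le d$. By the Leibniz rule, bounds of this form pass to products and to bounded inverses. They therefore hold for $\Sigma^{-1}$, for $g$, and for $a=g\Sigma^{-1}e_0$. ∎

**Proof of Proposition 2.5.** Lemma 2.4(2) and the Schur test give $\|A\|\le C$. Let $\xi=A(x_1,\dots,x_n)^*$, and set $\beta_l=b/n$ for $0\le l\le b$ and $\beta_l=l^{-\rho}$ for $l>b$. We claim that
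$$
|\operatorname{Cov}(\xi_i,x_{i-l})-D_{ii}\mathbf 1_{l=0}|\le C\beta_l\qquad(0\le l<i).
$$
For $l\le b$ this follows from (2.3), (2.4) and $\sum_j|a_{k,j}|\le C$. For $l>b$, (2.2) bounds the left side by $C\sum_j(1+j)^{-\rho}(1+|l-j|)^{-\tau}\le Cl^{-\rho}$.

Expanding $\xi_{i-l}$ and using $A_{ii}=1$ now gives
$$
|(A\Gamma A^*-D)_{i,i-l}|\le C\sum_{j\ge0}(1+j)^{-\rho}\beta_{l+j}.
$$
The matrix is symmetric, so the Schur test yields
$$
\|A\Gamma A^*-D\|\le C\sum_l\beta_l\le C\big(b^2/n+b^{-\tau/2}\big)\le Cb^2/n .
$$
Since $D\ge\kappa I$, the matrix $A\Gamma A^*$ is invertible and its inverse is within $Cb^2/n$ of $D^{-1}$. Finally, $\Omega=A^*(A\Gamma A^*)^{-1}A$. ∎

**Proof of Lemma 3.3.** Put $T=n^{2/q}L$. We show that, with probability tending to one,
$$
\Big|\sum_{i\in\mathcal I}\big(x_{i-j}x_{i-l}-\gamma(t_i,j-l)\big)\Big|\le C\big(\sqrt{m|\mathcal I|L}+mTL\big)\tag{A.1}
$$
for all $0\le j,l\le b$ and all integer intervals $\mathcal I\subset(\max\{j,l\},n]$. By (2.3) we may center at $\mathbb Ex_{i-j}x_{i-l}$ instead, at a cost of $Cb|\mathcal I|/n\le C\sqrt{|\mathcal I|}$.

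Let $y_i=\mathbb E(x_i\mid\eta_{i-m},\dots,\eta_i)$. By Lemma C.2, $\|x_i-y_i\|_2\le Cm^{1/2-\tau}\le Cm/n$. Replacing $x$ by $y$ changes each sum of products by at most $R=|x-y|(|x|+|y|)$, where $x,y$ are regarded as vectors in $\mathbb R^n$. Now $\mathbb ER\le Cm$, so $R\le mT$ with probability tending to one. The expectations change by at most $\mathbb ER$.

Next, $\mathbb P(\max_iy_i^2>T)\le CnT^{-q/2}\to0$. We may therefore replace $y_{i-j}y_{i-l}$ by
$$
w_i=y_{i-j}y_{i-l}\,\mathbf 1\{|y_{i-j}y_{i-l}|\le T\}.
$$
The sum of the expectations changes by at most $CnT^{1-q/2}\le CT$.

The variables $w_i$ and $w_{i'}$ involve a common innovation only if $i-i'$ is within $m$ of $0$ or of $\pm(j-l)$. Greedy colouring thus splits $\mathcal I$ into at most $6m+3$ classes, each consisting of independent variables. Also $\mathbb Ew_i^2\le C$, since $q>4$.

By Bernstein's inequality, the centered sum over a class of size $n'$ is at most $C(\sqrt{n'L}+TL)$ outside an event of probability $2n^{-6}$. There are $O(n^4)$ choices of $j$, $l$, $\mathcal I$ and the class. A union bound, followed by summation over the classes and Cauchy–Schwarz, proves (A.1).

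Given an interval $J\subset I_\nu$, take $\mathcal I=\{i>k:t_i\in J\}$, so that $|\mathcal I|\le nh_\nu+1$. By Lemma 2.4(1),
$$
\Big\|\frac1n\sum_{i\in\mathcal I}\Sigma(t_i)-\int_J\Sigma\,dt\Big\|\le Cb/n .
$$
The norm of a matrix of order $k+1$ is at most $b+1$ times its largest entry in absolute value. Hence (A.1) gives
$$
\|\Delta(J)\|\le Cb\big(\sqrt{mLh_\nu/n}+mTL/n\big)\le C\omega\sqrt{h_\nu},
$$
where we used $\zeta\sqrt{h_\nu}\ge1$. ∎

**Proof of Lemma 3.4.** Let $s$ be the left endpoint of $I_\nu$. Put $H=\psi_\mu U$ and $B(u)=\Delta(I_\nu\cap(u,1])$. Fubini's theorem gives
$$
\int_{I_\nu}H^*d\Delta\,F=H(s)^*\Delta(I_\nu)F(s)+\int_{I_\nu}\big((H')^*BF+H^*BF'\big)\,du .
$$
In absolute value this is at most $C\omega\sqrt{h_\nu}\,[\psi_\mu]_\nu[U]_\nu[F]_\nu$. Assumption 3.1(b) gives $[U]_\nu\le C\|U\|_\infty$, and likewise for $F$. Apply Assumption 3.1(a) and sum over $\nu$. ∎

**Proof of Lemma 3.5.** Write $f=\sum_\mu f_\mu\psi_\mu$, $v_\mu=\int\psi_\mu Sf\,dt$ and $v=\max_\mu|v_\mu|$. Then
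$$
C^{-1}\|f\|_{L^2}^2\le\int f^*Sf\,dt=\sum_\mu f_\mu^*v_\mu\le\|f\|_{L^2}\sqrt c\,v,
$$
so $\|f\|_{L^2}\le C\sqrt c\,v$.

Freeze $S$ at a point $s_\mu\in I_\mu$. By orthonormality,
$$
S(s_\mu)f_\mu=v_\mu-\int\psi_\mu\,\big(S-S(s_\mu)\big)f\,dt .
$$
On $I_\nu$ we have $|t-s_\mu|\le C(1+|\mu-\nu|)/c$. Therefore
$$
\int\psi_\mu^2\,\|S-S(s_\mu)\|^2dt\le Cc^{-3/2}\sum_\nu(1+|\mu-\nu|)^{-1/2}\le C/c .
$$
Cauchy–Schwarz gives $|f_\mu|\le C(v+c^{-1/2}\|f\|_{L^2})\le Cv$. By (3.3), $\|f\|_h\le CLv$.

Lemma 3.4 and (3.2) let us replace $S\,dt$ by $M$:
$$
\|f\|_h\le CL\max_\mu\Big|\int\psi_\mu\,dM\,f\Big|+CL^2\omega\zeta\|f\|_h .
$$
The last term can be absorbed, since $L^2\omega\zeta\to0$. ∎

**Proof of Proposition 3.6.** Let $\tilde a$ be obtained by applying $Q$ to every entry of $a$ except the zeroth, and let $\tilde g=Qg$. By Lemma 2.4(3) and Assumption 3.1(c), both approximation errors are at most $Cbc^{-d}$ in $\|\cdot\|_\infty$. Thus $\tilde a$ and $\tilde g$ are bounded, and
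$$
\|\tilde a-a\|_h+\|\tilde g-g\|_h\le Cbc^{-d-1/2}.\tag{A.2}
$$

*Coefficients.* There is nothing to prove for $k=0$. For $k\ge1$, let $\Pi$ delete the zeroth coordinate. The normal equations read $\Pi\int\psi_\mu\,dN\,\widehat a=0$ for all $\mu$, while (2.4) gives $\Pi\Sigma a=0$. With $f=\Pi(\widehat a-\tilde a)$ and $M=\Pi N\Pi^*$, we obtain
$$
\int\psi_\mu\,dM\,f=-\Pi\int\psi_\mu\,d\Delta\,\tilde a-\Pi\int\psi_\mu\Sigma(\tilde a-a)\,dt .
$$
By Lemma 3.4, (3.3) and (A.2), the right side is at most $CL(\omega+bc^{-d-1/2})$ in norm. Lemma 3.5 with $S=\Pi\Sigma\Pi^*$ shows that the normal equations are nonsingular and that $\|f\|_h\le C\varepsilon$. Hence $\|\widehat a-a\|_h\le C\varepsilon$, and $\widehat a$ is bounded because $\zeta\varepsilon\to0$.

*Variances.* The normal equations read $\int\psi_\mu\widehat g\,d\lambda=\int\psi_\mu\widehat a^*dN\,\widehat a$. Therefore
$$
\int\psi_\mu(\widehat g-\tilde g)\,d\lambda=\int\psi_\mu\widehat a^*d\Delta\,\widehat a-\int\psi_\mu\tilde g\,(d\lambda-dt)+\int\psi_\mu(\widehat a^*\Sigma\widehat a-\tilde g)\,dt .
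$$
The first two terms are $O(L\omega)$ by Lemma 3.4. Since $\widehat a-a$ has zeroth entry $0$, (2.4) gives
$$
\widehat a^*\Sigma\widehat a-g=(\widehat a-a)^*\Sigma(\widehat a-a).
$$
The $h$-norm of this function is at most $C\|\widehat a-a\|_\infty\|\widehat a-a\|_h\le C\zeta\varepsilon^2$. By (3.3) and (A.2), the third term is thus $O(Lbc^{-d-1/2}+L\zeta\varepsilon^2)$. Lemma 3.5 with $S=1$ and $M=\lambda$ gives uniqueness and
$$
\|\widehat g-\tilde g\|_h\le C\varepsilon(1+L^2\zeta\varepsilon)\le C\varepsilon .
$$
Together with (A.2), this completes the proof. ∎

**Proof of Theorem 3.7.** Work on the event of Lemma 3.3. By Proposition 3.6 and (3.2), the fits $\widehat g_k$ are at least $\kappa/2$, and $\|\widehat D^{-1}-D^{-1}\|\le C\zeta\varepsilon$.

Each row of $\widehat A-A$ has Euclidean norm at most $C\zeta\varepsilon$, and only $b$ diagonals are nonzero. Cauchy–Schwarz in each row gives $\|\widehat A-A\|\le C\sqrt b\,\zeta\varepsilon$. Since $A$ and $D^{-1}$ are bounded, Proposition 2.5 and (3.1) yield
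$$
\|\widehat\Omega-\Omega\|\le C\big(\sqrt b\,\zeta\varepsilon+b^2/n\big)=o(r_n).\qquad∎
$$

## Appendix B. Additional proofs

**Proof of Lemma 3.2.** Property (c) is Lemma C.5(3) in every case.

*Trigonometric polynomials.* Take equal cells and the orthonormal Dirichlet kernels
$$
\psi_\mu(t)=\frac{\sin(\pi c(t-\mu/c))}{\sqrt c\,\sin(\pi(t-\mu/c))}.
$$
On $I_\nu$, both $|\psi_\mu|$ and $|\psi_\mu'|/c$ are at most $C\sqrt c/(1+|\mu-\nu|)$, which gives (a). Property (b) is Lemma C.5(1).

*Wavelets.* Take equal cells and the $c$ scaling functions that span $V$. They satisfy $|\psi_\mu|+|\psi_\mu'|/c\le C\sqrt c$ and vanish farther than $C/c$ from $\mu/c$. This gives (a). It also gives (b), because the coefficients of $f\in V$ are at most $Cc^{-1/2}\|f\|_\infty$.

*Splines of order $r$.* Take the knot intervals as cells, cutting the last into $r$ equal parts. Markov's inequality on each knot interval gives (b).

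Let $H$ be the Gram matrix of the B-splines multiplied by $\sqrt c$. It is banded, with spectrum in a fixed interval $[C^{-1},C]$. Expanding $H^{-1/2}$ in the binomial series in $I-H/C$ shows that its entries decay geometrically away from the diagonal. Orthonormalizing by $H^{-1/2}$ therefore gives (a).

*Algebraic polynomials.* Rescale to $z=\cos\theta\in[-1,1]$ and take the cells $(\nu-1)\pi/c\le\theta\le\nu\pi/c$. On $I_\nu$ we have $h_\nu\asymp c^{-2}(1+c\sin\theta)$. Hence $\zeta\asymp c$, and (b) follows from Lemma C.5(1).

Let $z_\mu=\cos\theta_\mu$ be the zeros of the Legendre polynomial $P_c$. By Lemma C.6, $z_\mu\in I_\mu$, and the functions
$$
\psi_\mu(z)=\frac{\sin\theta_\mu}{\sqrt2}\,\frac{P_c(z)}{z-z_\mu}
$$
form an orthonormal basis of $V$. The same lemma gives $|P_c|\le Cc^{-1}h_\nu^{-1/2}$ on $I_\nu$. By concavity of the sine,
$$
|z-z_\mu|=2\sin\tfrac{\theta+\theta_\mu}2\,\sin\tfrac{|\theta-\theta_\mu|}2\ge\pi^{-1}|\theta-\theta_\mu|\sin\theta_\mu .
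$$
Thus $|\psi_\mu|\le Ch_\nu^{-1/2}/|\mu-\nu|$ on $I_\nu$ when $|\mu-\nu|\ge2$. For the remaining cells, use
$$
\psi_\mu^2\le\sum_{l<c}(l+\tfrac12)P_l^2\le\frac{Cc^2}{1+c\sin\theta}\le\frac C{h_\nu}.
$$
Finally, $\psi_\mu$ has only real simple zeros, so its critical points interlace with them. Each cell contains at most two critical points, whence $[\psi_\mu]_\nu\le C\sup_{I_\nu}|\psi_\mu|$. This proves (a). ∎

**Proof of Proposition 3.9.** Let $x_i=\sqrt{g(t_i)}\,\eta_i$, where $g\in C^1$ is positive and $\eta_i$ is centered with unit variance. Then $\Sigma_k=gI$, $a_k=e_0$ and $\Omega=\operatorname{diag}(1/g(t_i))$. The assumptions of [9] on the process hold for every $\tau$, provided $\eta_i$ has $q$ moments. Its Assumptions 3.3, 3.5 and 3.6 hold for both of our sieves. In both cases $r_n\to0$, as computed below.

Work on the event of Lemma 3.3 with $k=b$, and put
$$
\bar g(t)=\frac1n\sum_{i>b}K(t,t_i)x_i^2,\qquad K(t,s)=\sum_\mu\psi_\mu(t)\psi_\mu(s).
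$$
With $u=\widehat a-e_0$, the normal equations for $\widehat g$ become
$$
\int\psi_\mu(\widehat g-\bar g)\,dt=\int\psi_\mu(\widehat a+e_0)^*d\Delta\,u+\int\psi_\mu g|u|^2dt-\int\psi_\mu\widehat g\,(d\lambda-dt).
$$
The first two terms are $O(L\zeta\varepsilon^2)$ by Lemma 3.4, (3.3) and Proposition 3.6. For the third, the proof of Lemma 3.4 applies with $b\zeta/n\le\zeta\varepsilon^2$ in place of $\omega$, and gives the same bound. Hence $\|\widehat g-\bar g\|_\infty\le CL^2\zeta^2\varepsilon^2\le Cr_n^2$.

For $i>b$ we also have $\widehat\Omega_{ii}=1/\widehat g(t_i)+O(\|\widehat A-I\|^2)$. Consequently
$$
\max_{i>b}|\bar g(t_i)-g(t_i)|\le C\|\widehat\Omega-\Omega\|+Cr_n^2.\tag{B.1}
$$

(1) Take $g=1$ and $\mathbb P(|\eta_i|>s)\asymp s^{-5}$ for large $s$. Then $r_n^\circ=O(n^{-0.29})$ and $r_n^2=O(n^{-2/5})$.

Let $(x_i')$ be an independent copy of $(x_i)$. With probability bounded away from zero, $\max_{i>b}|x_i^2-(x_i')^2|>n^{2/5}$. Apply Lévy's inequality to the independent symmetric vectors
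$$
\big(n^{-1}K(t_l,t_i)(x_i^2-(x_i')^2)\big)_{l>b},\qquad i>b,
$$
in the maximum norm. Since $K(t,t)=c$, the left side of (B.1) exceeds $cn^{-3/5}/2\asymp n^{-4/15}$ with probability bounded away from zero. As $4/15<0.29$, this contradicts (1.1).

(2) Take standard normal $\eta_i$ and $q=100$. Then $r_n^\circ\asymp n^{-0.21}\sqrt L$ and $r_n^2\asymp n^{-0.17}$.

Let $\mathcal S_cg$ be the orthogonal projection of $g$ onto $V$. The coefficients of $\bar g-\mathcal S_cg$ are $\int\psi_\mu e_0^*d\Delta\,e_0$, so $\|\bar g-\mathcal S_cg\|_\infty\le C\zeta L^2\omega\le Cr_n^\circ$. Suppose that (1.1) held for every positive $g\in C^1$. Then (B.1) at $i=n$ would give
$$
\mathcal S_cg(1)-g(1)=O(c^{-0.68}).
$$
By adding constants, this would hold for every $g\in C^1$.

Rescale to $[-1,1]$ and let $p_c=\sqrt{c+1/2}\,P_c$. Since $p_c(1)=\sqrt{c+1/2}$, taking differences in $c$ gives $\langle g,p_c\rangle=O(c^{-1.18})$. By the uniform boundedness principle,
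$$
|\langle g,p_c\rangle|\le Cc^{-1.18}\|g\|_{C^1}\qquad\text{for all }g\in C^1 .
$$
Test this on $g=(1-z^2)^2p_c$. The polynomial $(1-z^2)p_c$ is bounded by Lemma C.6, so Lemma C.5(1) gives $\|g\|_{C^1}\le Cc$. On the other hand, Jensen's inequality and the three-term recurrence give
$$
\langle g,p_c\rangle\ge\Big(\int(1-z^2)p_c^2\,dz\Big)^2\longrightarrow\tfrac14 .
$$
This is a contradiction. ∎

## Appendix C. Preliminary lemmas

Theorem 3.7 uses only the Schur test, Lemma C.2, Bernstein's inequality and Lemma C.4. The other results are needed for Appendix B.

**Lemma C.1 (Schur test).** *If all absolute row and column sums of a matrix are at most $R$, then its operator norm is at most $R$.*

**Lemma C.2 ([19]).** *Let $X=G(t,\mathcal F_i)$. Each of the sequences*
$$
\mathbb E(X\mid\mathcal F_{i-j})-\mathbb E(X\mid\mathcal F_{i-j-1}),\qquad \mathbb E(X\mid\eta_{i-j},\dots,\eta_i)-\mathbb E(X\mid\eta_{i-j+1},\dots,\eta_i),\qquad j\ge0,
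$$
*is orthogonal and sums to $X$ in $\mathcal L^2$, and its $j$th term has $\mathcal L^2$ norm at most $\delta(j)$.*

Indeed, both are martingale difference sequences. In each, the $j$th term is a conditional expectation of the change in $X$ caused by resampling $\eta_{i-j}$.

**Lemma C.3.** *(Bernstein [2].) If $Y_i$ are independent and centered, $|Y_i|\le B$ and $\sum\mathbb EY_i^2\le v$, then*
$$
\mathbb P\Big(\Big|\sum Y_i\Big|>\sqrt{2vu}+Bu\Big)\le2e^{-u}.
$$
*(Lévy [15].) If $Y_i$ are independent symmetric random vectors, then in any norm*
$$
\mathbb P\big(\max_i\|Y_i\|>u\big)\le2\,\mathbb P\Big(\Big\|\sum Y_i\Big\|>u\Big).
$$

**Lemma C.4 (Landau–Kolmogorov [7]).** *For $f\in C^d[0,1]$ and $0\le l\le d$,*
$$
\|f^{(l)}\|_\infty\le C_d\|f\|_\infty^{1-l/d}\|f\|_{C^d}^{l/d}.
$$

**Lemma C.5 ([4, 7]).**

1. *(Bernstein–Markov.) A trigonometric polynomial of degree $l$ and period $1$ satisfies $\|f'\|_\infty\le2\pi l\|f\|_\infty$. An algebraic polynomial of degree $l$ on $[-1,1]$ satisfies $|f'(z)|\le\min\{l(1-z^2)^{-1/2},l^2\}\|f\|_\infty$.*
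2. *For fixed order and bounded mesh ratio, the B-splines multiplied by $\sqrt c$ have a Gram matrix whose eigenvalues are bounded away from $0$ and $\infty$.*
3. *For the sieves of Lemma 3.2, the following linear operators have uniform error at most $Cc^{-d}\|f\|_{C^d}$: Jackson operators (applied to $f(\cos\theta)$ in the algebraic case), spline quasi-interpolants and wavelet projections.*

**Lemma C.6 ([17]).** *The Legendre polynomials satisfy $P_l(1)=1$ and $|P_l(\cos\theta)|\le C(1+l\sin\theta)^{-1/2}$. The zeros $z_\mu=\cos\theta_\mu$ of $P_c$ satisfy*
$$
\frac{(\mu-\frac12)\pi}{c+\frac12}<\theta_\mu<\frac{\mu\pi}{c+\frac12}.
$$
*Their Lagrange fundamental polynomials are orthogonal on $[-1,1]$, with squared norms $2/((1-z_\mu^2)P_c'(z_\mu)^2)$. The orthonormal polynomials satisfy $zp_l=\alpha_{l+1}p_{l+1}+\alpha_lp_{l-1}$, where $\alpha_l=l/\sqrt{4l^2-1}$.*
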